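\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\Frac}{\operatorname{Frac}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Hilbert's tenth problem on non-Archimedean discs]{Hilbert's tenth problem for analytic and meromorphic functions on non-Archimedean discs}
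\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to Hilbert's tenth problem, with coefficients in $\ZZ[t]$, for the analytic functions and for the meromorphic functions on the open and on the closed unit disc of $\CC_p$. With one more constant among the coefficients, the same holds over every complete algebraically closed non-Archimedean field, and for all affinoid domains of positive dimension over such a field and their fraction fields. The proof moves the arithmetic to a polynomial ring over the residue field. For the open disc, it uses isogenies between Tate curves to quantify over smaller discs.
\end{abstract}

\maketitle

\section{Introduction}

We show that Hilbert's tenth problem is unsolvable for analytic and for meromorphic functions on a non-Archimedean disc, and deduce the same for affinoid domains and their fraction fields. For a ring $R$ of $p$-adic functions in a variable $t$, \emph{Hilbert's tenth problem} asks for an algorithm which decides whether a polynomial with coefficients in $\ZZ[t]$ has a zero in $R$. We allow no side conditions on the unknowns, such as vanishing at a point. A \emph{disc} may be open or closed.

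The known non-Archimedean results concern functions on the whole affine line. Extending Denef's theorems on polynomial rings \cite{Denef78,Denef79}, unsolvability for entire functions was proved by Lipshitz and Pheidas \cite{LP} in characteristic zero, and by Garcia-Fritz and Pasten \cite{GP} in positive characteristic. For meromorphic functions on the line it was proved by Vidaux \cite{Vidaux} in characteristic zero and by Pasten \cite{Pasten} in odd characteristic, in both cases with a predicate for vanishing at the origin. See \cite{PZ} and the introductions of \cite{CGPPV,PV} for accounts of the subject. On an open disc, there is a result on B\"uchi's problem for functions which are not quotients of bounded ones \cite{Buchi}. To our knowledge, Hilbert's tenth problem on discs has remained open, already for the Tate algebra $\CC_p\langle t\rangle$. It is settled by Theorems \ref{thm:open} and \ref{thm:closed} below, and Corollary \ref{cor:affinoid} treats affinoids of any dimension.

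The arguments on the line depend on rigidity statements which fail on a disc. Entire functions without zeros are constant, so the relevant Pell equation has only its polynomial solutions, and curves of positive genus have no nonconstant meromorphic points. On a disc, every solution of the Pell equation can be perturbed in a continuum of ways, and every curve has nonconstant points.

Our technique is to give up rigidity and to keep track only of reductions modulo functions of norm less than $1$. This leads to Laurent polynomials over the residue field, where ideas of Denef \cite{Denef78,Denef79} and Pheidas \cite{Pheidas} apply. Thus a problem over $\CC_p$ is treated with the arithmetic of characteristic $p$. Two Diophantine conditions make this possible. The first one excludes poles and bounds norms (Proposition \ref{prop:small}); it is an elementary use of the degeneracy of analytic maps to curves of positive genus, due to Berkovich \cite[Section 4.5]{Ber}. The second one is needed for the open disc, where bounded functions reduce to power series rather than to polynomials. It selects a closed subdisc whose radius is less than $1$ but may be arbitrarily close to $1$ (Proposition \ref{prop:radius}), and it comes from isogenies between Tate curves.

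For the open disc we need an algebraically closed base field; for the closed disc, the base field is arbitrary. We do not treat complex functions, nor meromorphic functions on the whole line.

\section{Functions on discs}\label{sec:functions}

Let $k$ be a field which is complete for a nontrivial non-Archimedean absolute value, and let $p\geq 0$ be the characteristic of its residue field. Fix $\varpi\in k$ with $0<|\varpi|<1$; \emph{if $k$ has mixed characteristic, we take $\varpi=p$}. By $K$ we denote a complete valued field extension of $k$, with residue field $\kappa$. Allowing $K\neq k$ will be useful for functions of several variables.

\subsection*{Analytic and meromorphic functions}

For $r>0$, write $\cO_K[r]$ for the ring of series $f=\sum_{i\geq0} c_it^i$ over $K$ with $|c_i|r^i\to0$, and put $|f|_r=\max_i|c_i|r^i$. Thus $\cO_K[1]$ is the Tate algebra $K\langle t\rangle$. Let $D$ be either the open or the closed unit disc, and let $I$ be $(0,1)$ in the first case and $(0,1]$ in the second.

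\begin{defn}
The ring of \emph{analytic functions} and the field of \emph{meromorphic functions} on $D$ over $K$ are
$$
\cO_K(D)=\bigcap_{r\in I}\cO_K[r]\quad\mbox{ and }\quad \cM_K(D)=\bigcap_{r\in I}\Frac\cO_K[r],
$$
with intersections taken in $K(\!(t)\!)$. The ring of \emph{overconvergent functions} over $k$ is $\cO_k^\dagger=\bigcup_{r>1}\cO_k[r]$.
\end{defn}

Some authors reserve the word meromorphic for the elements of $\Frac\cO_K(D)$. Our results cover both conventions.

\subsection*{Gauss norms}

Suppose that $K$ is algebraically closed and that $|K^\times|=\RR_{>0}$; this can always be achieved by enlarging $K$. We recall some consequences of Weierstrass preparation, see \cite[Chapter 5]{BGR}.

A unit of $\cO_K[r]$ has the form $c(1+h)$ with $c\in K^\times$, $h(0)=0$ and $|h|_r<1$. A meromorphic function without poles in $D(K)$ is analytic. For $b\in D(K)$ and $r\in I$, the Gauss norm $|f|_{b,r}=|f(b+t)|_r$ is an absolute value on $\cM_K(D)$. It is continuous in $r$, it equals $|f|_r$ when $r\geq|b|$, and it tends to infinity as $r\to0$ when $f$ has a pole at $b$. Its residue field is $\kappa(\xi)$, where $\xi$ is the class of $(t-b)/c$ for a chosen $c\in K$ with $|c|=r$.

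The \emph{reduction of $f$ at $(b,r)$} is its class in $\kappa(\xi)$ if $|f|_{b,r}\leq1$, and is $\infty$ otherwise. The elements of $\cO_K[r]$ of norm at most $1$ reduce at $(0,r)$ to elements of $\kappa[\xi]$.

\subsection*{Diophantine conditions}

\begin{defn}
A \emph{Diophantine condition} on a tuple $f$ is a finite system of polynomial equations, with coefficients in $\ZZ[t,\varpi]$, in $f$ and in some auxiliary unknowns. It \emph{holds in} a ring $R$ if the auxiliary unknowns can be chosen in $R$ so that all equations are satisfied. \emph{Hilbert's tenth problem for $R$} asks for an algorithm deciding whether a polynomial with coefficients in $\ZZ[t,\varpi]$ has a zero in $R$.
\end{defn}

Here $t$ and $\varpi$ are given to the algorithm as symbols. In mixed characteristic, the coefficient ring is just $\ZZ[t]$.

\begin{rem}\label{rem:single}
In $K(\!(t)\!)$, the equation $f^2-tg^2=0$ is equivalent to $f=g=0$. Hence, over all the rings that we consider, a finite system can be replaced effectively by a single equation.
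\end{rem}

\section{Unsolvability for discs and affinoids}\label{sec:results}

We now state our results. Each theorem applies to a whole range of rings at once.

\begin{thm}[The open disc]\label{thm:open}
Let $k$ be algebraically closed and let $D$ be the open unit disc. Let $R$ be a ring with
$$
\cO_k^\dagger\subset R\subset\cM_K(D),
$$
and suppose that $R$ is a field or that $R\subset\cO_K(D)$. Then there is an algorithm which associates to every polynomial $P$ over $\ZZ$ a polynomial $P^*$ over $\ZZ[t,\varpi]$ such that
\begin{equation}\label{eq:reduction}
P\mbox{ has a zero in }\ZZ\quad\Longleftrightarrow\quad P^*\mbox{ has a zero in }R.
\end{equation}
In particular, Hilbert's tenth problem for $R$ is unsolvable.
\end{thm}

The last assertion follows from (\ref{eq:reduction}) and the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. On the closed disc, fewer hypotheses are needed.

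\begin{thm}[The closed disc]\label{thm:closed}
Let $k$ be arbitrary and let $D$ be the closed unit disc. Then the conclusions of Theorem \ref{thm:open} hold for every ring $R$ with $\cO_k^\dagger\subset R\subset\cM_K(D)$.
\end{thm}

The algorithms depend only on $p$, on the type of the disc, and, for the open disc, on whether $R$ is a field. The coefficient $t$ cannot be dropped: a polynomial over $\ZZ$ has a zero in $\CC_p\langle t\rangle$ if and only if it has one in $\CC_p$, and this is decidable.

\begin{cor}[$p$-adic functions]\label{cor:padic}
Hilbert's tenth problem with coefficients in $\ZZ[t]$ is unsolvable for each of the following.
\begin{enumerate}
\item The ring of analytic functions and the ring of bounded analytic functions on the open unit disc of $\CC_p$, their fraction fields, and the field of meromorphic functions on this disc.
\item The rings $\CC_p\langle t\rangle$, $\QQ_p\langle t\rangle$, $\cO^\dagger_{\CC_p}$, $\cO^\dagger_{\QQ_p}$, and their fraction fields.
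\end{enumerate}
\end{cor}

\begin{proof}
Take $K=k$ and $\varpi=p$ in the two theorems.
\end{proof}

By varying $K$, we obtain results in any dimension.

\begin{cor}[Affinoid domains]\label{cor:affinoid}
Let $A$ be either
\begin{enumerate}
\item the Tate algebra $k\langle t_1,\ldots,t_d\rangle$ with $d\geq1$ and $k$ arbitrary, or
\item a $k$-affinoid algebra of dimension $d\geq 1$ which is an integral domain, with $k$ algebraically closed.
\end{enumerate}
Then there is $t\in A$ such that Hilbert's tenth problem with coefficients in $\ZZ[t,\varpi]$ is unsolvable for $A$ and for $\Frac A$. In case (1) one can take $t=t_1$.
\end{cor}

\section{Proofs of the unsolvability results}\label{sec:proofs}

Enlarging $K$ preserves the hypotheses of both theorems. So, until their proofs are complete, we assume that $K$ is algebraically closed with $|K^\times|=\RR_{>0}$. Put $\ell=3$ if $p\neq3$, and $\ell=5$ if $p=3$.

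We begin with the conditions which exclude poles and bound norms. Here $D$ is either of the two discs.

\begin{prop}\label{prop:small}
There are Diophantine conditions $\sB(f)$ and $\sS(f)$ with the following properties.
\begin{enumerate}
\item If $\sB(f)$ holds in $\cM_K(D)$, then $f\in\cO_K(D)$. If $\sS(f)$ holds in $\cM_K(D)$, then $f\in\cO_K(D)$ and $|f|_r<1$ for all $r\in I$.
\item Let $f\in k[t]$. If $|f|_1\leq|\varpi|^{-1}$, then $\sB(f)$ holds in $\cO_k^\dagger$. If $|f|_1<|\varpi|^{1/2}$, then $\sS(f)$ holds in $\cO_k^\dagger$.
\end{enumerate}
\end{prop}

The proof relies on the following lemma.

\begin{lem}\label{lem:fermat}
Let $f,y\in\cM_K(D)$ satisfy $y^\ell=1+f^\ell$. Then there is $x\in\PP^1(\kappa)$ such that the reduction of $f$ at $(b,r)$ equals $x$ for all $b\in D(K)$ and all $r\in I$.
\end{lem}

\begin{proof}
If the reduction of $f$ at some $(b,r)$ lay in $\kappa(\xi)\setminus\kappa$, then reducing the equation would give a nonconstant map from $\PP^1$ to the Fermat curve of degree $\ell$ over $\kappa$. This curve is smooth of positive genus, which contradicts L\"uroth's theorem. So all reductions of $f$ lie in $\PP^1(\kappa)$.

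Fix $b$. The set of $r$ with $|f|_{b,r}>1$, and the sets of $r$ with $|f-c|_{b,r}<1$, where $c$ runs over representatives of $\kappa$ in $K$, are open and form a partition of $I$. As $I$ is connected, the reduction does not depend on $r$. Taking $r\geq|b|$ shows that it does not depend on $b$ either.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\sF(f)$ be the condition
\begin{equation}\label{eq:F}
y_1^\ell=1+f^\ell,\qquad y_2^\ell=(\varpi+tf)^\ell+(\varpi f)^\ell,
\end{equation}
with auxiliary unknowns $y_1$ and $y_2$.

Suppose that $\sF(f)$ holds in $\cM_K(D)$, and let $x$ be as in Lemma \ref{lem:fermat}. Assume that $x\neq0$. Then $f\neq0$, and $g=1/f+t/\varpi$ satisfies $1+g^\ell=(y_2/(\varpi f))^\ell$. The reduction of $g$ at $(0,|\varpi|)$ is $1/x+\xi$, where $\xi$ is the class of $t/\varpi$ and $1/\infty=0$. This contradicts Lemma \ref{lem:fermat}. Hence $x=0$, that is, $|f|_{b,r}<1$ for all $b$ and $r$. Letting $r$ tend to $0$ shows that $f$ has no poles, so $f\in\cO_K(D)$.

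Conversely, let $f\in k[t]$ satisfy $|f|_1<|\varpi|$. Choose $\rho>1$ with $\rho|f|_\rho<|\varpi|$. Then $f$ and $h=f/(1+tf/\varpi)$ lie in $\cO_k[\rho]$ and have norm less than $1$ there. The binomial series for $(1+X)^{1/\ell}$ has coefficients in $\ZZ[1/\ell]$, and $|\ell|=1$. Therefore
$$
y_1=(1+f^\ell)^{1/\ell},\qquad y_2=(\varpi+tf)(1+h^\ell)^{1/\ell}
$$
lie in $\cO_k[\rho]$, and they solve (\ref{eq:F}).

It now suffices to let $\sB(f)$ be $\sF(\varpi^3f)$ and to let $\sS(f)$ be $\sF(f^2)$.
\end{proof}

The next proposition provides the closed subdisc, namely $|t|\leq|a(0)|$, on which we will take reductions when $D$ is open. Its radius has to be less than $1$, so that analytic functions reduce to polynomials. It also has to be allowed to approach $1$, so that Proposition \ref{prop:small} applies to polynomials in $t/a$ of large degree.

\begin{prop}\label{prop:radius}
Let $k$, $D$ and $R$ be as in Theorem \ref{thm:open}. There is a Diophantine condition $\sA(a,\tau)$ with the following properties.
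\begin{enumerate}
\item If $\sA(a,\tau)$ holds in $R$, then $a$ is a unit of $\cO_K(D)$ with $|a(0)|<1$, and $\tau=t/a$.
\item For every power $m$ of $\ell$, there is $a\in k$ with $|a|=|\varpi|^{1/m}$ such that $\sA(a,t/a)$ holds in $R$.
\end{enumerate}
\end{prop}

For the proof, put
$$
Q(c,s)=c(1-c)+(1-2c)^2s.
$$
In any commutative ring, one checks that
\begin{equation}\label{eq:Q}
w=c+(1-2c)v\quad\Longrightarrow\quad w(1-w)=Q\big(c,v(1-v)\big).
\end{equation}
Write $\sigma=t/\varpi$. We study the equation
\begin{equation}\label{eq:isog}
Q(c,\sigma)\,Q(d,a/\sigma)=\varpi
\end{equation}
in two lemmas. In the first one, $Q$ plays a role like that of Kochen's operator \cite{Kochen}.

\begin{lem}\label{lem:kochen}
Let $a$ be a unit of $\cO_K(D)$. If (\ref{eq:isog}) has a solution $c,d\in\cM_K(D)$, then $|a(0)|<1$.
\end{lem}

\begin{proof}
Let $H$ be the completion of $\cM_K(D)$ for the Gauss norm of radius $|\varpi|$. Its residue field is $\kappa(\xi)$, with $\xi$ the class of $\sigma$. Let $s=s_0s_1$, where $s_0\in K$ has $|s_0|\geq1$ and $s_1\in H$ reduces to $\xi$ or to $\xi^{-1}$. We claim that $|Q(c,s)|\geq1$ for all $c\in H$.

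Suppose that $|Q(c,s)|<1$. By Hensel's lemma, there is $w\in H$ with $w(1-w)=Q(c,s)$. Moreover $1-2c\neq0$, since otherwise $4Q(c,s)=1$. By (\ref{eq:Q}), the element $v=(w-c)/(1-2c)$ satisfies $v(1-v)=s$. If $|s_0|=1$, then $|v|\leq1$ and the reductions satisfy $\bar v(1-\bar v)=\bar s_0\xi^{\pm1}$. This is impossible, as the left side is a rational function of even degree. If $|s_0|>1$, then the reduction of $v/\sqrt{s_0}$ has square $-\xi^{\pm1}$, which is impossible as well. The claim follows.

The claim applies to $s=\sigma$. Since $a/a(0)$ reduces to $1$, it also applies to $s=a/\sigma$ if $|a(0)|\geq1$. In that case the left side of (\ref{eq:isog}) has absolute value at least $1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:isog}
Let $k$ be algebraically closed and let $m$ be a power of $\ell$. Then there are $a\in k$ with $|a|=|\varpi|^{1/m}$ and $c,d\in k(\sigma)$ which satisfy (\ref{eq:isog}).
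\end{lem}

\begin{proof}
For $b\in k$ with $b(1-16b)\neq0$, consider the elliptic curve
$$
E_b:\ y^2+xy+by=x^3+bx^2,\qquad j(E_b)=\frac{(1-16b+16b^2)^3}{b^4(1-16b)}.
$$
The point $P_b=(0,0)$ has order $4$, and $2P_b=(-b,0)$. Every elliptic curve over $k$ with a point of order $4$ is isomorphic to some $(E_b,P_b)$; this is the Tate normal form \cite[Chapter 4, \S4]{Hus}. If $|b|<1$, then $|j(E_b)|=|b|^{-4}$.

The functions $w_b=-b/x$ and $w'_b=-y/(x+b)$ generate $k(E_b)$, and the equation of the curve becomes
\begin{equation}\label{eq:curve}
w_b(1-w_b)\,w'_b(1-w'_b)=b.
\end{equation}
Thus $k(E_b)$ is quadratic over $k(w'_b)$ and over $k(w_b)$. Call the corresponding involutions $\iota$ and $\iota'$, so that $\iota$ sends $w_b$ to $1-w_b$ and $\iota'$ sends $w'_b$ to $1-w'_b$. As $\iota'$ fixes $x$, it is the map $P\mapsto-P$. As $\iota$ has a rational quotient, it has the form $P\mapsto T-P$. The origin is the point where $w_b=0$, so $T$ is the point where $w_b=1$, which is $(-b,0)=2P_b$.

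We use the following facts from \cite{Tate}. An elliptic curve over $k$ with $|j|>1$ is a Tate curve $k^\times/q^\ZZ$; a Tate curve has $|j|=|q|^{-1}$; and if $q_1^m=q$, then the $m$-th power map induces an isogeny $k^\times/q_1^\ZZ\to k^\times/q^\ZZ$ of degree $m$. Applied to $E_\varpi$, they give an isogeny $\varphi:E\to E_\varpi$ of degree $m$ with $|j(E)|=|\varpi|^{-4/m}$. Since $m$ is odd, $P_\varpi$ is the image of a point of order $4$. Hence we may assume that $E=E_a$ for some $a\in k^\times$, and that $\varphi(P_a)=P_\varpi$. By the above description of the involutions, $\varphi$ commutes with $\iota$ and with $\iota'$.

Identify $\sigma$ with the nonconstant function $w_a(1-w_a)$, so that $w'_a(1-w'_a)=a/\sigma$. The function $\varphi^*w_\varpi$ is fixed by $\iota'$. It therefore lies in $k(w_a)$ and equals $c+ew_a$ for some $c,e\in k(\sigma)$. Since $\iota$ sends it to $1-\varphi^*w_\varpi$, we have $e=1-2c$. In the same way, $\varphi^*w'_\varpi=d+(1-2d)w'_a$ for some $d\in k(\sigma)$. Pulling back (\ref{eq:curve}) for $b=\varpi$ and using (\ref{eq:Q}) gives (\ref{eq:isog}).

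Finally, $|a|<1$ by Lemma \ref{lem:kochen}, so $|a|^{-4}=|j(E_a)|=|\varpi|^{-4/m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radius}]
We need a Diophantine condition on $h$ which implies $h\neq0$ in $R$, and which is satisfied by some multiple in $k[t]$ of any given nonzero polynomial over $k$. If $R$ is a field, take $hh'=1$. Otherwise $R\subset\cO_K(D)$, and we use a classical device (see \cite{MB}), namely the equation
$$
h=(1+tg_1)\big(1+(t-\varpi)g_2\big).
$$
The factors are nonzero, as they take the value $1$ at $0$ and at $\varpi$, respectively. A nonzero polynomial is a constant multiple of $(1+tg_1)(t/\varpi)^i$ for some $g_1\in k[t]$ and some $i\geq0$, and $(t/\varpi)^i$ has the form $1+(t-\varpi)g_2$. So this condition is as required.

Let $\sA(a,\tau)$ consist of the condition on $h$, of
$$
aa'=1,\qquad \sB(a),\qquad \sB(a'),\qquad a\tau=t,
$$
and of the equation
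$$
\big(\varpi c(h-c)+t(h-2c)^2\big)\big(td(h-d)+a\varpi(h-2d)^2\big)=\varpi^2th^4.
$$
For $h\neq0$, this equation says that $c/h$ and $d/h$ solve (\ref{eq:isog}). Thus (1) follows from Proposition \ref{prop:small}(1) and Lemma \ref{lem:kochen}. For (2), take $a$ from Lemma \ref{lem:isog}, and let $h$ be a suitable common denominator of the two rational functions given there. The conditions $\sB(a)$ and $\sB(1/a)$ hold by Proposition \ref{prop:small}(2).
\end{proof}

We turn to the arithmetic over the residue field. When $p>0$, write $n\sim m$ if $m=p^jn$ for some $j\in\ZZ$. The next two lemmas are variants of arguments in \cite{Denef78,Denef79,Pheidas}. We prove them in the form that we need.

\begin{lem}\label{lem:laurent}
Let $n_1,n_2,n_3\in\ZZ$ and put $u_i=z^{n_i}$. In each line of the following table, if the equation has a solution $G\in\kappa[z,z^{-1}]$, then the relation holds. If the relation holds, then the equation can be solved modulo $p$ with $G\in\ZZ[z,z^{-1}]$ (exactly, if $p=0$).
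$$
\begin{array}{lll}
\mbox{Hypothesis}&\mbox{Relation}&\mbox{Equation}\\[2pt]
p=0 & n_3=n_1n_2 & (z-1)^3G=(u_1-1)(u_2-1)-(z-1)(u_3-1)\\
n_1\neq0 & n_1\mid n_2 & (u_1-1)G=u_2-1\\
p>0 & n_1\sim n_2 & G^p-G=u_2-u_1
\end{array}
$$
\end{lem}

\begin{proof}
The right side of the first equation is congruent to $(n_1n_2-n_3)(z-1)^2$ modulo $(z-1)^3$ in $\ZZ[z,z^{-1}]$. This settles the first line. For the second, note that the unit $z$ has order exactly $|n_1|$ modulo $z^{n_1}-1$, both over $\kappa$ and over $\ZZ$.

The third line is symmetric in $n_1$ and $n_2$, up to replacing $G$ by $-G$. If $n_2=p^jn_1$ with $j\geq0$, then $G=\sum_{0\leq i<j}z^{p^in_1}$ is a solution modulo $p$. Conversely, let $G$ be a solution over $\kappa$. If $n_1=n_2=0$ there is nothing to prove, so we may suppose that $n_1\neq0$. Define an additive map $\lambda:\kappa[z,z^{-1}]\to\kappa$ by $\lambda(cz^i)=c^{p^{-j}}$ if $i=p^jn_1$ with $j\in\ZZ$, and by $\lambda(cz^i)=0$ if $i\not\sim n_1$. Then $\lambda(G^p)=\lambda(G)$, so $\lambda(u_2)=\lambda(u_1)=1$. Hence $n_1\sim n_2$.
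\end{proof}

\begin{lem}\label{lem:mult}
Let $p>0$. The relation $w=xy$ on $\ZZ$ is the projection of the solution set of a finite system of linear equations, relations $n\sim m$, and divisibilities $n\mid m$. The system can be chosen so that its solution set does not change if each $n\mid m$ is replaced by ``$n=0$ or $n\mid m$'', and so that $n\neq0$ in each divisibility, for each solution.
\end{lem}

\begin{proof}
An integer $q$ satisfies $q\sim1$ if and only if $q=p^j$ with $j\geq0$. For such $q$ we have
\begin{equation}\label{eq:power}
x'=qx\quad\Longleftrightarrow\quad q\mid x'\ \mbox{ and }\ px'+q\sim px+1.
\end{equation}
Indeed, if $x'=qx''$, then the last relation says that $px''+1\sim px+1$. Both integers are prime to $p$, so this means that $x''=x$. We may therefore use products in which one factor is a power of $p$.

Consider the following conditions, with auxiliary unknowns $q_1,q_0,q,q',X,W$:
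\begin{itemize}
\item[(a)] $q_1\sim1$, $q_0=pq_1$, $q=q_0^2$ and $q'\sim1$;
\item[(b)] $px+1$, $py+1$ and $pw+1$ divide $q_0-1$;
\item[(c)] $(q-1)X=q'-1$ and $(q-1)W=(q'-1)y$;
\item[(d)] $q-1$ divides $X-x$ and $W-w$.
\end{itemize}
The products in (a) and (c) are expressed by (\ref{eq:power}). The divisors which occur are $q_0$, $q'$, $q$, $q-1$ and the three numbers in (b). The first two are nonzero because of the relations $\sim$ in (a). Then (\ref{eq:power}) gives $q=q_0^2>1$, so all divisors are nonzero, with either reading of divisibility.

Suppose that the conditions hold. By (c) we have $W=Xy$, so $w\equiv xy$ modulo $q-1$ by (d). By (b), the numbers $|x|$, $|y|$ and $|w|$ are at most $q_0/2$. As $q_0\geq2$, we get
$$
|w-xy|\leq q_0/2+q_0^2/4<q-1,
$$
and hence $w=xy$.

Conversely, let $w=xy$. Choose a power $q_0>1$ of $p$ which is congruent to $1$ modulo $(px+1)(py+1)(pw+1)$, and put $q=q_0^2$. Choose $e\geq0$ with $e\equiv x$ modulo $q-1$, and put $q'=q^e$. Then $X=(q'-1)/(q-1)$ is congruent to $e$ modulo $q-1$, and all conditions hold with $q_1=q_0/p$ and $W=Xy$.
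\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:open} and \ref{thm:closed}]
Let $P$ be a polynomial over $\ZZ$. By introducing new unknowns, and by using Lemma \ref{lem:mult} if $p>0$, we effectively obtain a finite system $\Sigma$ in integer unknowns $n_1,\ldots,n_s$ which is solvable if and only if $P$ has an integer zero. Each condition of $\Sigma$ has one of the forms
$$
n_i=1,\qquad n_i+n_j=n_l,
$$
or is one of the relations of Lemma \ref{lem:laurent}: the first one if $p=0$, and the second or third one if $p>0$. The system is solvable for the same $P$ when divisibility is read in the weaker sense of Lemma \ref{lem:mult}, and all divisors are nonzero in each solution.

\smallskip
\emph{The system over $R$.} We use two unknowns $a$ and $\tau$. If $D$ is open we impose $\sA(a,\tau)$, and if $D$ is closed we impose $a=1$ and $\tau=t$. The remaining unknowns range over
$$
R[z]=R[Z]/(Z^2-\tau Z+1)=R\oplus Rz.
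$$
This means that each of them is a pair of unknowns in $R$, and that an equation in $R[z]$ is a pair of equations in $R$. The conditions $\sB$ and $\sS$ are applied to both coordinates. Let $u\mapsto u^*$ be the involution with $z^*=\tau-z=z^{-1}$. Let $\sU(u)$ be the condition
$$
uu^*=1,\qquad u=1+(z-1)g,\qquad \sB(g),
$$
with auxiliary unknown $g$. Its first part is the Pell equation $x^2+\tau xy+y^2=1$ for $u=x+yz$.

For each $n_i$, introduce an unknown $u_i$ subject to $\sU(u_i)$. Translate $n_i=1$ into $u_i=z$, and $n_i+n_j=n_l$ into $u_iu_j=u_l$. For each other condition of $\Sigma$, write the corresponding equation of Lemma \ref{lem:laurent} as $F(u,G)=0$, introduce a new unknown $G$, and impose
\begin{equation}\label{eq:approx}
\sB(G)\quad\mbox{ and }\quad\sS\big(F(u,G)\big).
\end{equation}
Call the resulting system $\Sigma^*$. By Remark \ref{rem:single}, it can be written as one equation $P^*=0$. It remains to show that $\Sigma^*$ is solvable in $R$ if and only if $\Sigma$ is solvable in $\ZZ$.

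\smallskip
\emph{From $R$ to $\ZZ$.} Take a solution of $\Sigma^*$ and put $\alpha=|a(0)|$. Then $\alpha\in I$; for the open disc, this is Proposition \ref{prop:radius}(1). Moreover, $a$ is a unit of $\cO_K[\alpha]$, so $a/a(0)$ reduces to $1$ at $(0,\alpha)$. Hence $\tau\in\cO_K[\alpha]$ has norm $1$ and reduces to the class $\xi$ of $t/a(0)$.

By Proposition \ref{prop:small}(1), all the $u_i$, $g$ and $G$ lie in $\Lambda=\cO_K[\alpha]\oplus\cO_K[\alpha]z$. Give this ring the norm $\|x+yz\|=\max(|x|_\alpha,|y|_\alpha)$. Its closed unit ball is a subring, and the quotient by the open unit ball is
$$
\kappa[\xi][Z]/(Z^2-\xi Z+1)=\kappa[z,z^{-1}].
$$
This quotient is a domain, and each nonzero element of $\Lambda$ is a scalar multiple of one of norm $1$. Therefore the norm is multiplicative. It is also invariant under the involution.

Suppose that $\sU(u)$ holds. Then $\|u\|^2=\|uu^*\|=1$, and $\|g\|=\|u-1\|\leq1$ because $\|z-1\|=1$. So the reduction $\bar u$ is a unit of $\kappa[z,z^{-1}]$ which takes the value $1$ at $z=1$, that is, a power of $z$. Define $n_i\in\ZZ$ by $\bar u_i=z^{n_i}$. These integers clearly satisfy the conditions of $\Sigma$ of the forms $n_i=1$ and $n_i+n_j=n_l$.

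Consider one of the other conditions. If it is a divisibility with divisor $0$, then it holds in the weaker sense. Otherwise, the leading coefficient of $F$ as a polynomial in $G$ is $(z-1)^3$, or $u_i-1$ with $n_i\neq0$, or $1$. It has norm $1$, and the other coefficients have norm at most $1$. So $\|G\|>1$ would imply $\|F(u,G)\|>1$. But $\|F(u,G)\|<1$ by (\ref{eq:approx}) and Proposition \ref{prop:small}(1). Hence $\|G\|\leq1$, and $\bar G\in\kappa[z,z^{-1}]$ solves the equation of Lemma \ref{lem:laurent}. That lemma shows that the condition holds. Thus $\Sigma$ is solvable.

\smallskip
\emph{From $\ZZ$ to $R$.} Let $(n_i)_i$ solve $\Sigma$. Regard $\tau$ for the moment as an indeterminate, so that $\ZZ[z,z^{-1}]=\ZZ[\tau]\oplus\ZZ[\tau]z$ with $\tau=z+z^{-1}$. Put $u_i=z^{n_i}$, and use $g=(z^{n_i}-1)/(z-1)$ in the condition $\sU(u_i)$. By Lemma \ref{lem:laurent}, choose each $G$ in $\ZZ[z,z^{-1}]$ such that $F(u,G)=pe$ with $e\in\ZZ[z,z^{-1}]$. The coordinates of the finitely many elements $g$, $G$ and $e$ are polynomials in $\ZZ[\tau]$, of degree at most some $N\geq1$.

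Only now do we choose $a\in k$. If $D$ is closed, take $a=1$. If $D$ is open, take $a$ from Proposition \ref{prop:radius}(2) with $m>2N$. Substitute $\tau=t/a$. In both cases, each of the above coordinates becomes a polynomial $f\in k[t]$ with
$$
|f|_1\leq|a|^{-N}<|\varpi|^{-1/2}.
$$
So all the conditions $\sB$ hold, by Proposition \ref{prop:small}(2). If $k$ has equal characteristic, then $pe=0$. If $k$ has mixed characteristic, then $p=\varpi$, and the coordinates $pf$ of $pe$ satisfy $|pf|_1<|\varpi|^{1/2}$. So all the conditions $\sS$ hold as well. The remaining equations on the $u_i$ and $g$ are identities in $\ZZ[z,z^{-1}]$. As $\cO_k^\dagger\subset R$, we have solved $\Sigma^*$ in $R$.
\end{proof}

Finally, we deduce the statement on affinoid domains.

\begin{proof}[Proof of Corollary \ref{cor:affinoid}]
(1) Let $K$ be the completion of $k(t_2,\ldots,t_d)$ for the Gauss norm, and put $t=t_1$. Then $\cO_k^\dagger\subset A\subset K\langle t\rangle$, so Theorem \ref{thm:closed} applies to $A$ and to $\Frac A$.

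(2) Let $A^\circ$ be the ring of power-bounded elements of $A$. The canonical reduction $\tilde A$ is a reduced, finitely generated algebra of pure dimension $d$ over the algebraically closed residue field of $k$ \cite[Chapter 6]{BGR}. Choose a smooth closed point $\tilde x$ of its spectrum, and elements $t_1,\ldots,t_d\in A^\circ$ which lift a regular system of parameters at $\tilde x$. Then $(t_1,\ldots,t_d)$ maps the formal fibre over $\tilde x$ isomorphically onto the open unit polydisc, see \cite{Bosch} and \cite[Proposition 2.2]{BL}.

Restriction to this formal fibre sends $A$ into the ring of series in $k[[t_1,\ldots,t_d]]$ which converge on the open unit polydisc. It is the map from $A$ to its completion at a maximal ideal, and it is injective by Krull's intersection theorem. Choose $\rho\in(0,1)$, and let $K$ be the completion of $k(t_2,\ldots,t_d)$ for the Gauss norm with all radii equal to $\rho$. With $t=t_1$, we obtain an embedding of $A$ into $\cO_K(D)$, where $D$ is the open unit disc. Since $t$ is power-bounded in $A$, the image contains $k\langle t\rangle$, and hence $\cO_k^\dagger$. Theorem \ref{thm:open} now applies to $A$ and to $\Frac A$.
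\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{Bosch} S.~Bosch, \emph{Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider R\"aume}, Math. Ann. \textbf{229} (1977), 25--45.

\bibitem{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. \textbf{270} (1985), 349--379.

\bibitem{Buchi} \emph{B\"uchi's problem for ultrametric meromorphic functions inside an open disk}, HAL preprint hal-00682136.

\bibitem{CGPPV} D.~Chompitaki, N.~Garcia-Fritz, H.~Pasten, T.~Pheidas, and X.~Vidaux, \emph{The Diophantine problem for rings of exponential polynomials}, arXiv:2004.00612.

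\bibitem{Denef78} J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem{Denef79} J.~Denef, \emph{The Diophantine problem for polynomial rings of positive characteristic}, Logic Colloquium '78, North-Holland, 1979, 131--145.

\bibitem{GP} N.~Garcia-Fritz and H.~Pasten, \emph{Uniform positive existential interpretation of the integers in rings of entire functions of positive characteristic}, J. Number Theory \textbf{156} (2015), 368--393.

\bibitem{Hus} D.~Husem\"oller, \emph{Elliptic curves}, second ed., Grad. Texts in Math. 111, Springer, 2004.

\bibitem{Kochen} S.~Kochen, \emph{Integer-valued rational functions over the $p$-adic numbers: a $p$-adic analogue of the theory of real fields}, Proc. Sympos. Pure Math. 12, Amer. Math. Soc., 1969, 57--73.

\bibitem{LP} L.~Lipshitz and T.~Pheidas, \emph{An analogue of Hilbert's tenth problem for $p$-adic entire functions}, J. Symbolic Logic \textbf{60} (1995), 1301--1309.

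\bibitem{Mat} Yu.~V. Matiyasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{MB} L.~Moret-Bailly, \emph{Sur la d\'efinissabilit\'e existentielle de la non-nullit\'e dans les anneaux}, Algebra Number Theory \textbf{1} (2007), 331--346.

\bibitem{Pasten} H.~Pasten, \emph{Definability of Frobenius orbits and a result on rational distance sets}, Monatsh. Math. \textbf{182} (2017), 99--126.

\bibitem{Pheidas} T.~Pheidas, \emph{An undecidability result for power series rings of positive characteristic}, Proc. Amer. Math. Soc. \textbf{99} (1987), 364--366.

\bibitem{PV} T.~Pheidas and X.~Vidaux, \emph{Hilbert's tenth problem for complex meromorphic functions in several variables}, arXiv:1711.09412.

\bibitem{PZ} T.~Pheidas and K.~Zahidi, \emph{Undecidability of existential theories of rings and fields: a survey}, Contemp. Math. 270, Amer. Math. Soc., 2000, 49--105.

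\bibitem{Tate} J.~Tate, \emph{A review of non-Archimedean elliptic functions}, Elliptic curves, modular forms, \& Fermat's last theorem, Int. Press, 1995, 162--184.

\bibitem{Vidaux} X.~Vidaux, \emph{An analogue of Hilbert's 10th problem for fields of meromorphic functions over non-Archimedean valued fields}, J. Number Theory \textbf{101} (2003), 48--73.

\end{thebibliography}

\end{document}
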